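# Single-atom detection below the standard quantum limit at every arrival time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent amplification lets a levitated nanosphere resolve a small momentum kick at a scheduled instant, but atoms arrive at random times. We determine how far modulation of the trapping light can reduce the estimation variance at *every* arrival time. Let $\varepsilon\ll1$ be the dimensionless measurement strength. With one monitored axis, no modulation beats the softest available static trap. With two axes the optimal gain is of order $\varepsilon^{-1/2}$, and with three it is of order $1/[\varepsilon\ln(1/\varepsilon)]$. These gains hold for kicks with a component along each monitored axis and need only two intensity levels of coherent light. For the sphere recently used to detect xenon atoms, an explicit gated sequence has a calculated resolution of 5.1 keV/c throughout a 200 µs window. All results are theoretical.

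## Introduction

Levitated nanospheres can now register individual gas collisions [1,2]. Perdriat *et al.* [1] detected Xe atoms from a pulsed beam with a threshold of 34 keV/c and a dark rate of 3.6 counts/s, giving 96% confidence for kicks near 43 keV/c. A static trap of frequency $\Omega$ with phase readout is subject to the standard quantum limit (SQL) $\sqrt{\hbar m\Omega}$ [3]. They therefore name squeezing and coherent amplification as the route to lighter atoms.

Existing amplification protocols work only part of the time. Skrabulis *et al.* [4], adapting a trapped-ion method [5], resolved 6.9 keV/c at a chosen instant. Schmerling *et al.* [6] optimized the modulation for a known kick time and found numerically that a simple periodic drive worsens the resolution. Marocco *et al.* [7] proposed squeezing all three axes together and releasing the sphere. This gives a long sensitive interval, interrupted by readout, recooling and renewed squeezing. Squeezed light [8] avoids interruptions but requires a nonclassical probe and is degraded by loss.

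In this work, we remove the interruptions by letting the three axes take turns, and we prove that the resulting scaling is optimal. We also find the optimum for one and two axes. We then apply the same idea to the gated experiment of Ref. [1].

## Set-up

The tweezer intensity, relative to its maximum, is a piecewise continuous periodic function $s(t)$ of arbitrary period, with $0<s_0\le s(t)\le1$. The floor $s_0<1$ keeps the sphere confined. Along each principal axis, the position $r$ and the homodyne phase record $r_m$ follow the standard linear model [3,9]

$$
m\ddot r+m\Omega^2s(t)\,r=F_{\rm fb}+\xi+q\,\delta(t-t_0),\qquad r_m=r+\zeta . \tag{1}
$$

Here $q$ is the kick and $F_{\rm fb}$ is a known feedback force. The recoil force $\xi$ and the imprecision $\zeta$ are independent Gaussian white noises, of intensities $Ds(t)$ and $\hbar^2/[4\eta Ds(t)]$. The detection efficiency is $\eta$, and $D=2\hbar m\Omega\Gamma$, with $\Gamma$ the recoil heating rate at full intensity. Different axes have independent noises. We define

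$$
\sigma_0^2=\frac{\hbar m\Omega}{\sqrt\eta},\qquad \varepsilon=\frac{4\sqrt\eta\,\Gamma}{\Omega}.
$$

Thus $\sigma_0$ is the SQL at efficiency $\eta$. The strength $\varepsilon$ is independent of the laser power and proportional to the volume of the sphere.

## Sensitivity to single collision events

For a real, decaying filter function $u(t)$, form

$$
A[u]=\int\left[m(\ddot u+\Omega^2su)\,r_m-uF_{\rm fb}\right]dt .
$$

Integration by parts shows that $A[u]$ is Gaussian, with mean $q\,u(t_0)$ and variance

$$
{\rm Var}\,A[u]=\int\left[Ds\,u^2+\frac{\hbar^2m^2}{4\eta Ds}(\ddot u+\Omega^2su)^2\right]dt . \tag{2}
$$

The feedback drops out. The kick only shifts the mean of the Gaussian process $m\ddot r_m+m\Omega^2sr_m-F_{\rm fb}$, so the best filter attains the Cramér–Rao bound. Call its variance $\sigma^2(t_0)$. With time in units of $1/\Omega$, the gain $G=\sigma_0^2/\sigma^2$ is

$$
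G(t_0)=\sup_u\frac{u(t_0)^2}{E[u]},\qquad 
E[u]=\frac12\int\left[\varepsilon su^2+\frac{(u''+su)^2}{\varepsilon s}\right]dt . \tag{3}
$$

This optimization can be solved exactly. Consider Hill's equation

$$
\psi''+\lambda s\psi=0,\qquad \lambda=1+i\varepsilon .
$$

Every nonzero solution has a strictly decreasing current $J={\rm Im}(\bar\psi\psi')$, since $J'=-\varepsilon s|\psi|^2$. Hence no Floquet multiplier has modulus one, and there are solutions $\psi_\pm$ that decay as $t\to\pm\infty$. Define the periodic functions

$$
\mu_\pm=\pm\psi_\pm'/\psi_\pm,\qquad b_\pm={\rm Im}\,\mu_\pm,\qquad M=\mu_++\mu_- .
$$

Integrating $J'$ gives $b_+|\psi_+|^2=\varepsilon\int_t^\infty s|\psi_+|^2>0$, and the analogous formula for $b_-$. The Green function $K$ of $H=-d^2/dt^2-\lambda s$ therefore satisfies

$$
K(t,t)=-1/M,\qquad \varepsilon\int s(t')|K(t,t')|^2dt'={\rm Im}\,K(t,t).
$$

For real $u$ we have $2E[u]=\int|Hu|^2/(\varepsilon s)$. Applying the Cauchy–Schwarz inequality to $u(t)=\int K(t,t')(Hu)(t')\,dt'$ gives $u(t)^2\le2E[u]\,{\rm Im}\,K(t,t)$. Equality holds for $u={\rm Im}\,K(t,\cdot)$, because then $Hu=\varepsilon s\bar K$. Consequently,

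$$
G(t)=2\,{\rm Im}\,K(t,t)=\frac{2\,{\rm Im}\,M}{|M|^2}. \tag{4}
$$

The gain is thus a local density of states, with time in the role of position. For constant $s$ it equals ${\rm Re}\,(\lambda s)^{-1/2}$.

We need three identities known from spectral theory [10–12]. Let $\langle\cdot\rangle$ denote the average over a period, and write $w=\langle\mu_+\rangle=-\gamma+i\alpha$. The Riccati equations $\mu_\pm'=\mp(\mu_\pm^2+\lambda s)$ imply, with $K=K(t,t)$,

$$
(\ln M)'=\mu_--\mu_+,\qquad (\ln b_+)'=-2\,{\rm Re}\,\mu_+-\varepsilon s/b_+,
$$

$$
\left[K\,\partial_\lambda(\mu_+-\mu_-)\right]'=\partial_\lambda M-2sK .
$$

Averaging these relations yields

$$
\langle M\rangle=2w,\qquad 2\gamma=\varepsilon\langle s/b_+\rangle,\qquad \partial_\varepsilon\gamma={\rm Im}\,\partial_\lambda w=\tfrac12\langle sG\rangle . \tag{5}
$$

The same construction applies to any $\lambda$ in the upper half-plane, with $\varepsilon={\rm Im}\,\lambda$ and $G=2\,{\rm Im}\,K$.

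## Results

We start with a single monitored axis, as used in Refs. [1,4].

**Theorem 1.** *For every modulation and every $\varepsilon>0$:*

*(a) $\langle1/G\rangle\ge1/{\rm Re}\,(\lambda s_0)^{-1/2}$, with equality for the static trap $s=s_0$.*

*(b) Every interval of length $\pi/\sqrt{s_0}$ contains an instant with $G\le2/\sqrt{s_0}$.*

*(c) At some instant, $G\le2/\sqrt{\langle s\rangle}$.*

By (a), no modulation lowers the mean variance below that of the softest static trap. Part (c) does not involve the floor, so at a given mean power even nearly dark intervals leave a poorly resolved instant.

*Proof.* (a) Equations (4) and (5) and the Cauchy–Schwarz inequality give

$$
\langle1/G\rangle\ge\frac{|\langle M\rangle|^2}{2\,{\rm Im}\langle M\rangle}=\frac1{{\rm Im}(-1/w)} .
$$

By Floquet theory [10], $w(\lambda)$ is analytic in the upper half-plane and continuous up to the real axis, with $w^2=-\lambda\langle s\rangle+O(\lambda^2)$ near zero. For real $\lambda<0$, $w$ is real and nonzero. For real $\lambda>0$, $\alpha$ is the rotation number, and Sturm comparison gives $\alpha\ge\sqrt{\lambda s_0}$.

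The positive harmonic function ${\rm Im}(-1/w)$ therefore vanishes on the negative axis and is at most $1/\alpha\le(\lambda s_0)^{-1/2}$ on the positive axis. Its Poisson representation has no point mass at zero, since $1/w=O(|\lambda|^{-1/2})$. It has no linear term either, since $|w|\ge\gamma$ and $\gamma$ increases with ${\rm Im}\,\lambda$. Comparing Poisson integrals gives ${\rm Im}(-1/w)\le{\rm Re}\,(\lambda s_0)^{-1/2}$.

(b) The phase of $\psi_\pm$ changes monotonically at speed $b_\pm$. Suppose it changes by less than $\pi/2$ over the interval. After multiplication by a constant, the phase lies in $(-\pi/2,0]$. Then $R={\rm Re}\,\psi_\pm$ is positive, and

$$
R''=-s(R-\varepsilon\,{\rm Im}\,\psi_\pm)\le-s_0R .
$$

Sturm comparison rules this out on a closed interval of length $\pi/\sqrt{s_0}$. Hence $\int{\rm Im}\,M\,dt\ge\pi$ over the interval, and (b) follows from $G\le2/{\rm Im}\,M$.

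(c) The averaged Riccati equation gives $\langle b_+^2\rangle=\langle({\rm Re}\,\mu_+)^2\rangle+\langle s\rangle\ge\langle s\rangle$. Now use $G\le2/b_+$. ∎

We next monitor $d$ axes with distinct frequencies $\Omega_j$, all subject to the same $s(t)$. For a kick along the unit vector $\mathbf n$, the Fisher informations add. The total gain is therefore

$$
G_{\rm tot}(t)=\sum_j\beta_jG_j(t),\qquad \beta_j\propto n_j^2/\sigma_{0,j}^2,\qquad \sum_j\beta_j=1 .
$$

We require $n_j\neq0$ on every monitored axis, which excludes a set of directions of measure zero. Some such restriction is unavoidable, because a kick along a principal axis falls under Theorem 1.

**Theorem 2.** *Fix $s_0$, the distinct frequencies, the weights $\beta_j>0$ and the ratios $\varepsilon_j/\varepsilon>0$. Let $\mathcal G_d=\sup_s\inf_tG_{\rm tot}(t)$ be the largest gain that can be guaranteed at all arrival times. As $\varepsilon\to0$,*

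$$
\mathcal G_1\to s_0^{-1/2},\qquad \mathcal G_2=\Theta(\varepsilon^{-1/2}),\qquad \mathcal G_3=\Theta\!\left(\frac1{\varepsilon\ln(1/\varepsilon)}\right). \tag{6}
$$

*Switching between the two levels $s_0$ and $1$ attains these orders. No fixed number of axes exceeds the order of $\mathcal G_3$, even on average over arrival times.*

The case $d=1$ follows from Theorem 1(a). We prove the two upper bounds and then construct the protocols. Below, $C$ and $c$ are positive constants that depend only on the fixed parameters. We take all $\varepsilon_j<1$ and use $\Psi=(\psi,\psi')$, which obeys

$$
\Psi'=B\Psi,\qquad B=\begin{pmatrix}0&1\\-\lambda s&0\end{pmatrix},\qquad \|B\|\le\sqrt2 .
$$

**Upper bound for any number of axes.** The argument parallels the proof of log-Hölder continuity of the density of states [13]. By Eq. (3), $E/\varepsilon$ decreases with $\varepsilon$, so $\varepsilon G(t)$ is nondecreasing in $\varepsilon$. Integrating the last identity of Eq. (5) from $\varepsilon$ to 1 gives

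$$
\tfrac12\,\varepsilon\langle sG\rangle\ln(1/\varepsilon)\le\gamma(1+i)\le\sqrt2 .
$$

Every axis therefore obeys

$$
\langle G\rangle\le\frac{2\sqrt2}{s_0\,\varepsilon\ln(1/\varepsilon)} . \tag{7}
$$

The weighted sum of these bounds proves the claim.

**Upper bound for two axes.** Suppose $G_{\rm tot}\ge g\ge4/\sqrt{s_0}$ at all times. Apply Theorem 1(b) to axis 1. Every interval of a certain fixed length then contains an instant $t_*$ with $G_2(t_*)\ge g/2$. From here on, all quantities refer to axis 2. Equation (4) gives $b_+(t_*)\le|M(t_*)|\le4/g$. We use this to bound $\gamma$ from both sides.

First, the two Floquet solutions are nearly parallel, so their growth rates cannot differ much. Set

$$
\theta=\frac{|\det(\Psi_+,\Psi_-)|}{|\Psi_+||\Psi_-|}\le|M| .
$$

The determinant is constant and $|(\ln|\Psi_\pm|)'|\le\sqrt2$. The bound at the instants $t_*$ thus extends to $\theta\le C/g$ at all times. Let $P_\pm$ be the orthogonal projectors onto $\Psi_\pm$. Then $(\ln|\Psi_\pm|)'={\rm Re\,tr}(BP_\pm)$, and $P_+-P_-$ has trace norm $2\theta$. Hence

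$$
2\gamma=\left\langle\left(\ln\frac{|\Psi_-|}{|\Psi_+|}\right)'\right\rangle\le2\sqrt2\,\sup_t\theta\le C/g .
$$

Second, $1/b_+=|\psi_+|^2/J$, where $J$ is positive and decreasing. Since $|\psi_+''|\le\sqrt2|\psi_+|$, the Sobolev inequality gives $\int_{t_*}^{t_*+1}|\psi_+|^2\ge c|\psi_+(t_*)|^2$. Therefore

$$
\int_{t_*}^{t_*+1}\frac{s}{b_+}\,dt\ge\frac{c}{b_+(t_*)}\ge cg .
$$

The instants $t_*$ have bounded gaps, so Eq. (5) yields $\gamma\ge c\varepsilon g$. Together, the two bounds give $g\le C\varepsilon^{-1/2}$.

**Addressing the axes separately.** We return to laboratory time. A *block* is a finite sequence of intervals at intensity $s_0$ or 1. It acts on solutions of $\ddot p_j+\Omega_j^2sp_j=0$ through one transfer matrix in ${\rm SL}(2,\mathbb R)$ per axis.

**Lemma.** *Every element of ${\rm SL}(2,\mathbb R)^d$ is realized exactly by a block. Near any given target, the switching times can be chosen to depend continuously on the target.*

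*Proof.* We use a standard recurrence argument from control theory [14]. The generators at the two intensities span

$$
X=\bigoplus_j\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad Y=\bigoplus_j\Omega_j^2\begin{pmatrix}0&0\\1&0\end{pmatrix}.
$$

Commuting $X$ with $[X,Y]$ a total of $k$ times multiplies its $j$th component by $(2\Omega_j^2)^k$. The frequencies are distinct, so Vandermonde inversion isolates each component. Commutators with $Y$ then generate the full Lie algebra.

Under this rank condition, there is a switching sequence whose map from durations to transfer matrices has full rank at some positive durations [15]. Blocks therefore realize an open set $O$, with continuous dependence on the target.

Evolution at either fixed intensity is quasiperiodic, so its inverse is a limit of forward evolutions. The closure of the realizable set is thus a group, and by the rank condition it is the whole group. For any target $U$, choose a realizable $V\in O^{-1}U$. Following $V$ by the block for $UV^{-1}\in O$ realizes $U$, and the same $V$ serves for all nearby targets. ∎

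Choose a unit vector $e_j$ of initial data for each axis, and let $p_j$ be the corresponding solution. We use three kinds of block. Each acts as the identity on all axes other than $k$.

- $S_k$ acts on axis $k$ as the shear $e_k\mapsto e_k$, $e_k^\perp\mapsto e_k^\perp+e_k$.
- $B_k^+$ and $B_k^-$ act on axis $k$ as $e_k\mapsto2^{\pm1}e_k$, $e_k^\perp\mapsto2^{\mp1}e_k^\perp$.

Locally, each block depends continuously on $e_k$ and on no other vector.

We can choose the vectors so that *no two of the solutions $p_j$ vanish simultaneously in any of these blocks*. To see this, take a block with label $k$ and a pair of axes $i,j$, named so that $i\ne k$. With the other vectors fixed, $p_j$ has finitely many zeros in the block, and each zero excludes a single line for $e_i$. The condition on this pair is therefore dense. It is also open, by continuity. Finitely many open dense conditions can be met together, and compactness then gives

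$$
p_i(t)^2+p_j(t)^2\ge c\qquad(i\ne j) \tag{8}
$$

throughout all blocks. None of these choices depends on $\varepsilon$.

**Two-axis protocol.** Repeat $S_1S_2$ indefinitely. Each axis is then at the edge of parametric instability, the regime studied for single-quadrature measurements in Ref. [16]. The solution $p_j$ is periodic, and a second solution has the form $tp_j+\tilde p_j$ with $\tilde p_j$ periodic.

Let $\phi$ be a fixed smooth bump rescaled to width $\ell$, equal to 1 near $t_0$. The filter $u=\phi p_j+\dot\phi\,\tilde p_j$ satisfies $u(t_0)=p_j(t_0)$ and

$$
\ddot u+\Omega_j^2su=\ddot\phi\,(p_j+2\dot{\tilde p}_j)+\dddot\phi\,\tilde p_j .
$$

Hence $E[u]\le C(\varepsilon\ell+\varepsilon^{-1}\ell^{-3})$. Choosing $\ell\propto\varepsilon^{-1/2}$ gives $G_j(t_0)\ge c\,p_j(t_0)^2\varepsilon^{-1/2}$. By Eq. (8), $G_{\rm tot}\ge c\,\varepsilon^{-1/2}$ at every $t_0$.

**Three-axis protocol.** Set $N=\lceil\log_2(1/\varepsilon)\rceil$ and cycle through three phases $k=1,2,3$. Phase $k$ consists of $N$ copies of $B_k^-$ followed by $N$ copies of $B_k^+$. Physically, axis $k$ is unsqueezed, read out and squeezed again while the other two axes keep sensing.

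At block boundaries, the data of $p_j$ equal $e_j$ during the two phases $k\neq j$. They dip to $2^{-N}e_j$ in the middle of phase $j$. Take as filter $u_j$ the part of $p_j$ between consecutive dips, cut off smoothly over a fixed time at each end.

This filter is bounded and lasts at most $CN$. It solves the equation of motion except in the cutoffs, where $p_j$ and $\dot p_j$ are at most $C2^{-N}$. Thus

$$
E[u_j]\le C\left(\varepsilon N+4^{-N}/\varepsilon\right)\le C\varepsilon\ln(1/\varepsilon).
$$

At every instant, two of the filters have full amplitude and satisfy Eq. (8). Hence $G_{\rm tot}\ge c/[\varepsilon\ln(1/\varepsilon)]$ at all times, which completes the proof of Theorem 2. ∎

Since $\varepsilon\sigma_0^2=2D/\Omega$, the three-axis variance is of order $(D/\Omega)\ln(1/\varepsilon)$. The recoil floor on momentum squeezing found in Ref. [7] is of order $D/\Omega$. Covering all arrival times therefore costs only a logarithm, and the efficiency $\eta$ enters only inside that logarithm. The filters also last only $O(\Omega^{-1}\ln(1/\varepsilon))$, compared with $1/(\varepsilon\Omega)$ for the static trap, which reduces pile-up.

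The detector need not know the time or direction of the kick. Each cycle produces three Gaussian outputs. Flagging any output beyond $\nu$ standard deviations gives at most $6\Phi(-\nu)$ dark counts per cycle on average, where $\Phi$ is the normal distribution function. A kick larger than $(\nu+3)\,C\sigma_0\sqrt{\varepsilon\ln(1/\varepsilon)}$ is flagged with probability above 99.8%, whenever it arrives.

**A gated sequence for the xenon experiment.** The constants in Theorem 2 are not explicit, so we evaluate a concrete sequence separately. A pulsed beam requires sensitivity only during a gate, and the two transverse axes suffice to cover it. We also allow polarization switching. Equation (2) then applies with the stiffness and diffusion of each step.

Momenta are in keV/c and times in µs. We use the following inputs.

- From Ref. [1]: $\Omega_z/2\pi=59.9$ kHz, $\hbar m\Omega_z=145.9$ and $\Omega_x/2\pi=166$ kHz. We round the measured ratio $\Omega_y/\Omega_x=1.199$ to $6/5$.
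- From Ref. [4], which has the same nominal sphere size, wavelength and numerical aperture: $\Gamma_z/\Omega_z=0.065$ and $\eta_z=0.14$. Rounding up, $D_z=7.2$.
- From the dipole radiation pattern [9], again rounding up: $(D_x,D_y)=(0.2,0.4)D_z$ for linear polarization and $D_\perp=0.3D_z$ for circular polarization.
- Assumed: a floor $s_0=1/25$ and a transverse efficiency $\eta_\perp=0.01$.

For circular polarization, both transverse frequencies equal $\omega=[(\Omega_x^2+\Omega_y^2)/2]^{1/2}=1.152$ µs$^{-1}$, and $\hbar m\omega=447$.

The sequence is symmetric in time about the gate. We describe it from the gate outward, with $u$ and $\dot u$ continuous throughout.

1. *Gate.* Use intensity $s_0$ and circular polarization for $T=75\pi/\omega=204.5$ µs. The filters $u_x=\cos(\omega t/5)$ and $u_y=\sin(\omega t/5)$ cover each other's zeros. Each contributes $s_0D_\perp T/2$ to its variance.

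2. *Rephasing.* Keep $s_0$ and use linear polarization for $t_1=25\pi/(2\Omega_x)=37.7$ µs. The phases advance by $5\pi/2$ and $3\pi$, so both filters end at zeros. The contributions are $s_0D_xt_1/2$ and $s_0D_y(\omega/\Omega_y)^2t_1/2$.

3. *Amplification.* With circular polarization, apply a quarter period at full intensity followed by a quarter period at $s_0$, and do this twice. Each stage reduces the filter amplitude $a$ fivefold and contributes $(6/5)\pi D_\perp a^2/(4\omega)$. Initially $a=\Omega_x/(5\omega)$ for $x$ and $a=1/5$ for $y$.

4. *Readout.* At full intensity, take $u=\pm a\,e^{-\kappa t}\sin\omega t$ with $\kappa=\sqrt{\eta_\perp}D_\perp/(\hbar m\omega)\approx(2\text{ ms})^{-1}$. This contributes $a^2\hbar m\omega/(2\sqrt{\eta_\perp})$, up to a relative correction of order $\kappa^2/\omega^2<10^{-6}$.

Only step 4 involves imprecision noise, because the filters solve the equation of motion in the other steps. The contributions in (keV/c)², rounded up, are:

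| Step | Occurrences | Axis $x$ | Axis $y$ |
|---|---|---|---|
| Gate | 1 | 8.84 | 8.84 |
| Rephasing | 2 | 1.09 | 1.84 |
| Amplification | 2 | 0.07 | 0.08 |
| Readout | 2 | 0.12 | 0.15 |
| Total variance | | 11.40 | 12.98 |

Direct the beam along the diagonal of the $xy$ plane. A kick $q$ along this direction gives the outputs $(A_x,A_y)$ a mean vector of length $q/\sqrt2$, wherever in the gate it occurs. Hence

$$
\sigma\le\sqrt{2\times13}\ \text{keV/c}\approx5.1\ \text{keV/c}. \tag{9}
$$

In the same model, static axial readout gives 19.7 keV/c at full intensity and 8.8 keV/c at the floor. By Theorem 1(b), *any* modulation with this floor and axial readout has $\sigma\ge6.2$ keV/c somewhere in the gate. Equation (9) also lies below the 6.9 keV/c measured at a single instant in Ref. [4], although it is a calculation and uses a lower floor. The free-fall proposal [7] predicts more squeezing, but it releases the sphere and needs an intense readout pulse.

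To count atoms, flag a gate when $[2(A_x^2+A_y^2)]^{1/2}>q_{\rm th}$. The Gaussian statistics give

$$
P_{\rm dark}\le e^{-q_{\rm th}^2/52},\qquad P_{\rm detect}\ge\Phi\!\left(\frac{q-q_{\rm th}}{5.1}\right). \tag{10}
$$

For a kick in another direction, $q$ is replaced by $\sqrt2\min(|q_x|,|q_y|)$.

At the dark rate of Ref. [1], 3.6 counts per second of gate time, the threshold falls from 34 to 19.4 keV/c. Alternatively, $q_{\rm th}=25$ keV/c gives 0.03 dark counts/s and detects a 42.7 keV/c kick with probability at least 99.97%. At the reported signal rate of 90 counts/s, the confidence as defined in Ref. [1] would rise from 96% to above 99.9%.

This comparison takes the figures of Ref. [1] at face value, although they are better than Eq. (1) allows for a static trap. Even at $\eta=1$, noise would exceed their threshold at least 0.46% of the time. Covering those times with their 0.4 ms event windows requires more than 11 counts/s. We cannot resolve this difference from the published information, and using the reported rate makes our comparison conservative.

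## Conclusion

Coherent amplification on one axis cannot beat the softest static trap at all arrival times. Three axes operated in turn can, and they reduce the variance by the optimal factor $\Theta(1/[\varepsilon\ln(1/\varepsilon)])$ with no dead time. Two axes reach $\Theta(\varepsilon^{-1/2})$.

We report no experiment. Theorem 2 is asymptotic, and we do not claim a gain from its continuous protocols at the present axial value $\varepsilon\approx0.1$. The model omits anharmonicity, nonconservative optical forces and technical noise, which will limit the usable squeezing. We estimate that the gated sequence expands the motion to about 3 nm and needs its accumulated phases controlled at the milliradian level. Under these conditions it would resolve kicks of about 40 keV/c, the size produced by head-on reflection of supersonic helium, at any moment of the gate.
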